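\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[thm]{Notation}
\newtheorem{ex}[thm]{Example}
\newcommand{\bG}{\mathbf G}\newcommand{\bL}{\mathbf L}\newcommand{\bT}{\mathbf T}
\newcommand{\bN}{\mathbf N}\newcommand{\bA}{\mathbf A}\newcommand{\bB}{\mathbf B}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\QQ}{\mathbb Q}\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\cA}{\mathcal A}\newcommand{\cL}{\mathcal L}\newcommand{\cN}{\mathcal N}
\newcommand{\Irr}{\operatorname{Irr}}\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\C}{\mathrm C}\newcommand{\N}{\mathrm N}\newcommand{\Z}{\mathrm Z}

\begin{document}
\title[Very good Sylow twists]{Very good Sylow twists and the normalisers of $d$-split Levi subgroups}
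\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L$ be a $d$-split Levi subgroup of a finite reductive group, with normaliser $N$. The extension of $N/L$ by $L$ need not split. We show that nevertheless $N$ has the same group ring as a canonical split extension $L\rtimes N/L$, once $2$ is inverted and one root of unity is adjoined. The same argument proves Sp\"ath's conjecture that very good Sylow $d$-twists exist for all regular numbers $d$. For regular Sylow $d$-tori it gives a closed formula for an extension map, and determines how Galois, field and graph automorphisms act on $\Irr(N)$. There is no case distinction.
\end{abstract}
\maketitle

\section{Introduction}

The McKay conjecture was reduced to simple groups in \cite{IMN} and proved by Cabanes and Sp\"ath \cite{CS26}. For a group of Lie type and a non-defining prime, Malle \cite{Ma07} showed that in most cases the relevant local subgroup is the normaliser $N$ of a Sylow $d$-torus. To describe $\Irr(N)$ one has to extend characters of the centraliser $L$ of this torus to their inertia groups in $N$. Sp\"ath did this type by type \cite{Sp09,Sp10,Sp10b}. The refinements of the McKay conjecture need more: one must know how group automorphisms and Galois automorphisms act on the extensions.

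In \cite{Sp10} Sp\"ath proposed a reason for the existence of these extensions which does not depend on the underlying field. Let $V$ be Tits' extended Weyl group, $\rho\colon V\to W$ its projection onto the Weyl group, $H=\ker\rho$, and $\phi$ the graph automorphism belonging to the rational structure. For a regular number $d$, a Sylow $d$-twist $v\phi\in V\phi$ is \emph{very good} if $\rho(\C_V(v\phi))=\C_W(\rho(v)\phi)$ and every irreducible character of $\C_H(v\phi)$ extends to its inertia group in $\C_V(v\phi)$. Conjecture 4.3 of \cite{Sp10} asserts that such twists always exist. We prove this in a stronger form, which allows graph automorphisms.

\begin{thm}\label{A}
Let $\bG$ be a connected reductive group with a Frobenius endomorphism $F$, and $d$ a regular number of $(\bG,F)$. Then $(\bG,F)$ has a very good Sylow $d$-twist $v\phi$. Moreover, given a finite group $D$ of pinned automorphisms of $\bG$ containing $\phi$, one can choose $v$ such that every irreducible character of $\C_H(v\phi)$ extends to its inertia group in $\C_{V\rtimes D}(v\phi)$.
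\end{thm}

Behind this lies a structural fact, which holds for all $d$ and all $d$-split Levi subgroups. Put
\[
e=\operatorname{lcm}(2,d),\qquad R_d=\ZZ\bigl[\tfrac12,\exp(\pi i/e)\bigr].
\]

\begin{thm}\label{B}
Let $\bL$ be a $d$-split Levi subgroup of $(\bG,F)$, and put $L=\bL^F$, $N=\N_{\bG^F}(\bL)$ and $W_\bL=N/L$. Let $W_\bL$ act on $\bL$ through the automorphisms preserving a suitable $F$-stable pinning. Then there is an isomorphism of $W_\bL$-graded $R_d$-algebras
\[
R_d[L\rtimes W_\bL]\;\cong\;R_d[N]
\]
which is the identity on $L$.
\end{thm}

So the ordinary representation theory of $N$, and its modular representation theory at odd primes, is that of a group built from $\bL$ and the root datum alone. In particular the obstruction to extending a character of $L$ is the same in both groups.

Our method also handles automorphisms. Let $A$ be the extension of $\bG^F$ by field and graph automorphisms from Notation~\ref{not:G}.

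\begin{cor}\label{C}
Every irreducible constituent of the Gelfand--Graev character of $L$ attached to the above pinning extends to its inertia group in $\N_A(\bL)$. In particular, if $\bL$ is the centraliser of a regular Sylow $d$-torus, then every $\lambda\in\Irr(L)$ extends to its inertia group in $\N_A(\bL)$.
\end{cor}

For $\N_{\bG^F}(\bL)$ in place of $\N_A(\bL)$, the last statement recovers the main theorem of \cite{Sp10}. The extension we find is the monodromy of the square root of an explicit product of linear forms. Its behaviour under Galois automorphisms can therefore be read off, see Theorem~\ref{D}.

These results concern only the local side of the McKay bijection. They fall short of the refinements that motivate them, such as the blockwise congruence of Isaacs and Navarro \cite{IN02} and Turull's conjecture \cite{Tu08}. We prove neither of these.

Let us record what we owe to earlier work. Extension maps inside extended Weyl groups were obtained by explicit calculation for several types, or for $d\le2$; see \cite{Sp09,MS16,CS19,CS26}. For $d=1$, cuspidal characters extend by work of Lusztig and Geck, see \cite{Ge93}, and the Galois action on these extensions was studied in \cite{SF19}. The homomorphism from the fundamental group of a regular eigenspace to the centraliser of a root of the full twist is due to Brou\'e and Michel \cite{BMi}. Integrals of logarithmic forms over braids are used in \cite{BMR}, and the extension of a reflection group by its abelianised pure braid group is studied in \cite{Beck}. What we add is the use of these integrals as fractional exponents in a group ring.

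Section~\ref{s:not} fixes notation. In Section~\ref{s:twist} we construct the twists. Section~\ref{s:ext} contains the splitting argument, for abstract groups. We apply it to extended Weyl groups in Section~\ref{s:V} and to finite reductive groups in Section~\ref{s:G}. Section~\ref{s:McKay} treats Galois automorphisms.

\section{Notation and basic definitions}\label{s:not}

\begin{notation}\label{not:G}
Let $\bG$ be connected reductive over $\overline\FF_p$. Fix a maximal torus $\bT$ with normaliser $\bN$, a Borel subgroup $\bB\ge\bT$, and a pinning $(x_\alpha)_{\alpha\in\Delta}$, where $\Delta\subseteq R^+\subseteq R$ are the simple roots, the positive roots and all roots. Let $F_p$ be the split Frobenius endomorphism with $F_p(x_\alpha(t))=x_\alpha(t^p)$, and $D$ a finite group of pinned automorphisms. We assume, as we may, that $F=\phi F_p^m$ with $\phi\in D$ and $m\ge1$. Regarding $\langle F_p\rangle$ as infinite cyclic, put
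\[
\bA=\bG\rtimes(D\times\langle F_p\rangle),\qquad A=\C_\bA(F)/\langle F\rangle .
\]
Thus $A$ is the semidirect product of $\bG^F$ with $(\C_D(\phi)\times\langle F_p\rangle)/\langle F\rangle$. For $v\in\bG$ the element $vF\in\bA$ acts on $\bG$ by $g\mapsto vF(g)v^{-1}$. This differs from the convention of \cite{Sp10} by the substitution $v\mapsto F(v)^{-1}$.

The elements $n_\alpha=n_\alpha(1)$, $\alpha\in\Delta$, generate the extended Weyl group $V\le\bN$. They satisfy the braid relations and $n_\alpha^2=\alpha^\vee(-1)$, and $H=V\cap\bT$ is an elementary abelian $2$-group \cite{Tits}. The group $D$ permutes the $n_\alpha$, and $F_p$ fixes them. We put $\widehat V=V\rtimes D$ and $\widehat W=W\rtimes D$. The latter acts on $E=Y(\bT)\otimes\CC$.

For $I\subseteq\Delta$ let $\bL_I$, $R_I$ and $W_I$ be the standard Levi subgroup, its root system and its Weyl group. Put
\[
E_I=E^{W_I},\qquad M_I=\{y\in E_I\mid \alpha(y)\ne0\text{ for all }\alpha\in R\setminus R_I\},
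\]
and $M=M_\emptyset$. Let $\Gamma_I$ be the stabiliser of $I$ in $\widehat W$. Since the Borel pairs of $\bL_I$ are conjugate, we have $\N_\bA(\bL_I)/\bL_I\cong\Gamma_I\times\langle F_p\rangle$.
\end{notation}

Fix $\zeta=\exp(2\pi i/d)$. An $F$-stable Levi subgroup is \emph{$d$-split} if it is the centraliser of the Sylow $d$-torus of its connected centre \cite{BM92}. The number $d$ is \emph{regular} if the centraliser of a Sylow $d$-torus of $(\bG,F)$ is a torus. In that case $v\phi$ is a \emph{Sylow $d$-twist} if and only if $\rho(v)\phi$ has an eigenvector in $M$ for a primitive $d$th root of unity \cite[Remark 3.3]{Sp10}.

\begin{lem}\label{normal}
Let $\bL$ be a $d$-split Levi subgroup of $(\bG,F)$. Then there are $I\subseteq\Delta$ and $w\in W$ with $w\phi\in\Gamma_I$ such that:
\begin{enumerate}
\item the space $E'=E_I\cap\ker(w\phi-\zeta)$ meets $M_I$;
\item for every $v\in\bN$ above $w$, some element of $\bG$ conjugates $(\bL,F)$ to $(\bL_I,vF)$.
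\end{enumerate}
\end{lem}

\begin{proof}
Choose an $F$-stable Borel pair of $\bL$. Some $g\in\bG$ conjugates $\bL$ with this pair to $\bL_I$ with the pair $(\bT,\bB\cap\bL_I)$, for a suitable $I$. Then $F$ becomes $nF$ with $n=g^{-1}F(g)\in\bN$, and the image $w$ of $n$ satisfies $w\phi(I)=I$. By Lang's theorem for $\bT$, replacing $g$ by a suitable element of $g\bT$ changes $n$ to any other lift of $w$. This is (2).

The complexified cocharacter group of the Sylow $d$-torus of $\Z^\circ(\bL_I)$ is the sum of the Galois conjugates of $E'$. Roots are rational, so a root is trivial on this torus if and only if it vanishes on $E'$. Hence no root outside $R_I$ vanishes on $E'$, which gives (1).
\end{proof}

\begin{notation}\label{not:pi}
Let a group $\Gamma$ act on a path-connected space $X$, and let $x\in X$. We write $\pi(\Gamma,X,x)$ for the group of pairs $(g,\gamma)$, where $g\in\Gamma$ and $\gamma$ is a homotopy class of paths from $x$ to $gx$. The product is
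\[
(g,\gamma)(g',\gamma')=(gg',\gamma\cdot g\gamma'),
\]
with paths composed from left to right. This group is an extension of $\Gamma$ by $\pi_1(X,x)$. Equivariant maps induce homomorphisms, and paths between base points induce isomorphisms, all compatible with the projections to $\Gamma$.

Suppose $X$ is the complement of a finite set of hyperplanes $K=\ker\alpha_K$ in a complex vector space. Then $H_1(X,\ZZ)$ has a basis of meridians $m_K$, dual to the forms $\frac1{2\pi i}\,d\alpha_K/\alpha_K$, see \cite[Section 2]{BMR}. If $\Gamma$ acts linearly, then conjugation by $(g,\gamma)$ sends $m_K$ to $m_{gK}$.
\end{notation}

For a real vector $y$ and a simple root $\alpha$ with reflection $s_\alpha$, consider the path
\[
\gamma_{\alpha,y}(t)=\tfrac12(y+s_\alpha y)+\tfrac12e^{\pi it}(y-s_\alpha y),\qquad 0\le t\le1 .
\]
Let $y$ lie in the fundamental chamber. By Brieskorn's theorem \cite{Bri}, $\pi(W,M,y)$ is the braid group $B$ of $W$, with standard generators $\sigma_\alpha=(s_\alpha,\gamma_{\alpha,y})$. Moving $y$ inside the chamber respects these generators. Taking $y$ fixed by $D$ shows that $\pi(\widehat W,M,y)=B\rtimes D$, with $D$ permuting the $\sigma_\alpha$. So there is an epimorphism
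\[
\tau\colon\pi(\widehat W,M,y)\longrightarrow\widehat V,\qquad \sigma_\alpha\longmapsto n_\alpha ,
\]
which is the identity on $D$. It maps $\pi_1(M,y)$ into the abelian group $H$, and hence induces a map $H_1(M,\ZZ)\to H$. This map satisfies
\begin{equation}\label{merid}
m_{\ker\alpha}\longmapsto\alpha^\vee(-1)\qquad(\alpha\in R).
\end{equation}
Indeed, for simple $\alpha$ the meridian is the class of $\sigma_\alpha^2$, and the general case follows by $W$-equivariance.

\section{Construction of Sylow twists}\label{s:twist}

We first lift $\Gamma_I$ to $\widehat V$, up to central elements of $\bL_I$. Choose a real point $x_I\in M_I$ on which all roots in $R^+\setminus R_I$ are positive.

\begin{lem}\label{push}
There is a homomorphism $j\colon\pi(\Gamma_I,M_I,x_I)\to\widehat V$ lying over the inclusion $\Gamma_I\le\widehat W$, with the following properties.
\begin{enumerate}
\item A loop $\gamma$ is mapped to $\prod_{\alpha\in R^+\setminus R_I}\alpha^\vee(-1)^{k_\alpha}$, where $k_\alpha$ is the winding number of $\alpha\circ\gamma$ about $0$. This element lies in $\Z(\bL_I)$.
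\item For $\beta=(g,\gamma)$ and $\alpha\in I$ we have $j(\beta)x_\alpha(t)j(\beta)^{-1}=x_{g\alpha}(t)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $z$ be the half sum of the positive coroots of $R_I$. It is fixed by $\Gamma_I$, and $\alpha(z)=1$ for $\alpha\in I$. Choose $c>0$ such that $c|\alpha'(u)|<1$ for all $\alpha'\in R$, whenever $u=z$ or $u$ lies on one of the paths $\gamma_{\alpha,z}$ with $\alpha\in I$. The function
\[
\varepsilon(y)=c\cdot\min\bigl(\{1\}\cup\{|\alpha'(y)|:\alpha'\in R\setminus R_I\}\bigr)
\]
on $M_I$ is positive, continuous and $\Gamma_I$-invariant. For $u$ as above and $y\in M_I$ we have $y+\varepsilon(y)u\in M$. For the roots in $R_I$ this holds because they vanish on $y$ but not on $u$. For the other roots it follows from the choice of $c$.

So $\iota(y)=y+\varepsilon(y)z$ defines a $\Gamma_I$-equivariant map $M_I\to M$, and $\iota(x_I)$ lies in the fundamental chamber. Put $j=\tau\circ\iota_*$.

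(1) For $\alpha\in R^+\cap R_I$ the function $\alpha\circ\iota$ is positive. For $\alpha\notin R_I$ we have $|\alpha(\iota y)/\alpha(y)-1|<1$. So $\iota\gamma$ has winding number $0$ about $\ker\alpha$ in the first case and $k_\alpha$ in the second, and the formula follows from \eqref{merid}. The group $W_I$ permutes $R^+\setminus R_I$ and fixes $\gamma$ pointwise. Hence the cocharacter $\sum k_\alpha\alpha^\vee$ is fixed by $W_I$, and so takes values in $\Z(\bL_I)$.

(2) Consider the map
\[
(s,t)\longmapsto\gamma(s)+\varepsilon(\gamma(s))\,\gamma_{g\alpha,z}(t)
\]
from the unit square to $M$. Its two boundary paths from $(0,0)$ to $(1,1)$ represent $\iota_*(\beta)\sigma_\alpha$ and $\sigma_{g\alpha}\iota_*(\beta)$. Hence $j(\beta)n_\alpha j(\beta)^{-1}=n_{g\alpha}$.

Now $j(\beta)$ conjugates $x_\alpha(t)$ to $x_{g\alpha}(at)$ for some scalar $a$. It therefore conjugates $n_\alpha$ to $n_{g\alpha}(a)=(g\alpha)^\vee(a)\,n_{g\alpha}$, so that $(g\alpha)^\vee(a)=1$. The same computation holds, with the same $a$, in the simply connected cover of $[\bG,\bG]$. There coroots are injective, so $a=1$.
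\end{proof}

For the rest of this section let $I$, $w\phi$ and $E'$ be as in Lemma~\ref{normal}. Put
\[
\Gamma_0=\C_{\Gamma_I}(w\phi),\qquad M'=E'\cap M_I ,
\]
and fix $x\in M'$. The space $M'$ is the complement in $E'$ of the set $\cA$ of hyperplanes $E'\cap\ker\alpha$ with $\alpha\notin R_I$. It is stable under $\Gamma_0$.

\begin{prop}\label{twist}
There are $v\in V$ with $\rho(v)=w$ and a homomorphism
\[
\kappa\colon\pi(\Gamma_0,M',x)\longrightarrow\C_{\widehat V}(v\phi)
\]
lying over the identity of $\Gamma_0$, with the following properties.
\begin{enumerate}
\item The group $\kappa(\pi_1(M',x))$ lies in $\C_H(v\phi)\cap\Z(\bL_I)$. The meridian of $K\in\cA$ is mapped to
\[
h_K=\prod_{\alpha\in R^+,\ E'\cap\ker\alpha=K}\alpha^\vee(-1).
\]
\item The image of $\kappa$, which contains $v\phi$, preserves the pinning $(x_\alpha)_{\alpha\in I}$ of $\bL_I$.
\item The stabiliser of $K\in\cA$ in $\Gamma_0$ acts on $E'/K$ by $e$th roots of unity.
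\end{enumerate}
\end{prop}

\begin{proof}
Choose a path from $x_I$ to $x$ in $M_I$, and let $\kappa$ be the composite
\[
\pi(\Gamma_0,M',x)\longrightarrow\pi(\Gamma_I,M_I,x)\cong\pi(\Gamma_I,M_I,x_I)\xrightarrow{\ j\ }\widehat V .
\]
As $w\phi$ acts on $E'$ by the scalar $\zeta$, the pair $\beta_0=(w\phi,\;t\mapsto e^{2\pi it/d}x)$ lies in $\pi(\Gamma_0,M',x)$. It commutes with every $(g,\gamma)$, by the homotopy $(s,t)\mapsto e^{2\pi it/d}\gamma(s)$. Write $\kappa(\beta_0)=v\phi$. Then $\rho(v)=w$, and the image of $\kappa$ centralises $v\phi$. Parts (1) and (2) now follow from Lemma~\ref{push}.

For (3), note that $E'$, $K$ and the action of $\Gamma_0$ are defined over $\QQ(\zeta)$. The roots of unity in this field are the $e$th roots of unity.
\end{proof}

\section{Maximal extensibility in a special situation}\label{s:ext}

In this section we forget the reductive group and work under the following assumptions.

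\begin{itemize}
\item A group $\Gamma$ acts linearly on a complex vector space and permutes a finite set $\cA$ of hyperplanes, with complement $X$. The stabiliser of each $K\in\cA$ acts on the quotient by $K$ through $e$th roots of unity.
\item $\cN$ is a group with a finite normal subgroup $\cL$, and $\cN/\cL=\Gamma$.
\item $\kappa\colon\pi(\Gamma,X,x)\to\cN$ is a homomorphism lying over the identity of $\Gamma$. It maps $\pi_1(X,x)$ into an elementary abelian $2$-subgroup of $\Z(\cL)$.
\end{itemize}

Conjugation by the image of $\kappa$ then defines an action of $\Gamma$ on $\cL$. The elements $h_K=\kappa(m_K)$ are well defined and satisfy ${}^gh_K=h_{gK}$. Let $\mathcal R=\ZZ[\frac12,\exp(\pi i/e)]$.

\begin{prop}\label{split}
There is an isomorphism of $\Gamma$-graded $\mathcal R$-algebras $\mathcal R[\cL\rtimes\Gamma]\cong\mathcal R[\cN]$ which is the identity on $\cL$.
\end{prop}

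\begin{proof}
Choose a linear form for one hyperplane in each $\Gamma$-orbit and transport it along the orbit. This gives forms $\alpha_K$ with kernel $K$ such that $\alpha_K\circ g$ is an $e$th root of unity times $\alpha_{g^{-1}K}$, for all $g$ and $K$. Choose $b_K\in\CC$ with $\exp(2\pi ib_K)=\alpha_K(x)$. For $\beta=(g,\gamma)$ put
\[
c_K(\beta)=\frac1{2\pi i}\int_\gamma\frac{d\alpha_K}{\alpha_K}+b_K-b_{g^{-1}K}.
\]
Then $\exp(2\pi ic_K(\beta))=\alpha_K(gx)/\alpha_{g^{-1}K}(x)$, so $c_K(\beta)\in\frac1e\ZZ$. The pull-back of $d\alpha_K/\alpha_K$ under $g$ is $d\alpha_{g^{-1}K}/\alpha_{g^{-1}K}$, and the terms $b_K$ telescope. Hence
\begin{equation}\label{cocycle}
c_K(\beta\beta')=c_K(\beta)+c_{g^{-1}K}(\beta').
\end{equation}
If $g=1$, then $c_K(\beta)$ is the coefficient of $m_K$ in the homology class of $\gamma$.

For $h\in\Z(\cL)$ with $h^2=1$ and $c\in\frac1e\ZZ$, define
\[
h^{[c]}=\frac{1+h}2+e^{\pi ic}\,\frac{1-h}2\ \in\ \mathcal R[\Z(\cL)] .
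\]
Then $h^{[c+c']}=h^{[c]}h^{[c']}$, and $h^{[c]}=h^c$ for $c\in\ZZ$. Put
\[
u(\beta)=\prod_{K\in\cA}h_K^{[c_K(\beta)]}.
\]
This is a central unit of $\mathcal R[\cL]$. By \eqref{cocycle} we have $u(\beta\beta')=u(\beta)\,{}^gu(\beta')$. Moreover $u(\beta)=\kappa(\beta)$ for $\beta\in\pi_1(X,x)$.

Therefore $\beta\mapsto u(\beta)^{-1}\kappa(\beta)$ is a homomorphism to $\mathcal R[\cN]^\times$ which is trivial on $\pi_1(X,x)$. It induces a homomorphism $s\colon\Gamma\to\mathcal R[\cN]^\times$. The unit $s(g)$ is homogeneous of degree $g$. Since $u(\beta)$ is central in $\mathcal R[\cL]$, it acts on $\cL$ by conjugation as $g$ does. So $\mathcal R[\cN]=\bigoplus_g\mathcal R[\cL]s(g)$, and $lg\mapsto ls(g)$ is the required isomorphism.
\end{proof}

The isomorphism is graded, so it restricts to the parts lying over any subgroup of $\Gamma$. Hence $\chi\in\Irr(\cL)$ extends to its inertia group $\cN_\chi$ if and only if it extends to $\cL\rtimes\Gamma_\chi$. For a linear character the latter is always possible, and we can write down the result. For linear $\lambda\in\Irr(\cL)$ put
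\[
\Delta_\lambda=\prod_{K\in\cA,\ \lambda(h_K)=-1}\alpha_K .
\]
The stabiliser $\Gamma_\lambda$ permutes the hyperplanes in this product. So $\Delta_\lambda\circ g=\epsilon_\lambda(g)\Delta_\lambda$ for a linear character $\epsilon_\lambda$ of $\Gamma_\lambda$, and $\epsilon_\lambda^e=1$.

\begin{cor}\label{formula}
Every linear $\lambda\in\Irr(\cL)$ has an extension $\Lambda(\lambda)$ to $\cN_\lambda$, given by
\[
\Lambda(\lambda)\bigl(l\,\kappa(g,\gamma)\bigr)=\lambda(l)\exp\Bigl(\frac12\int_\gamma\frac{d\Delta_\lambda}{\Delta_\lambda}\Bigr)\qquad(l\in\cL,\ g\in\Gamma_\lambda).
\]
The map $\Lambda$ is $\cN$-equivariant, and $\Lambda(\lambda)(\kappa(g,\gamma))^2=\epsilon_\lambda(g)$.
\end{cor}

\begin{proof}
Let $\Lambda(\lambda)$ correspond, under Proposition~\ref{split}, to the character $lg\mapsto\lambda(l)$ of $\cL\rtimes\Gamma_\lambda$. Its value on $\kappa(\beta)=u(\beta)s(g)$ is
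\[
\lambda(u(\beta))=\exp\Bigl(\pi i\sum_{\lambda(h_K)=-1}c_K(\beta)\Bigr).
\]
The terms $b_K$ cancel in this sum, as $g$ permutes the hyperplanes occurring in it. This proves the formula. The square of the value is $\Delta_\lambda(gx)/\Delta_\lambda(x)=\epsilon_\lambda(g)$.

By construction $\Lambda$ is equivariant under conjugation by the units $s(g)$. Each element of $\cN$ differs from one of these by a unit of $\mathcal R[\cL]$. Conjugation by such a unit fixes every algebra homomorphism $\CC[\cN_\lambda]\to\CC$. So $\Lambda$ is $\cN$-equivariant.
\end{proof}

\section{Application to extended Weyl groups}\label{s:V}

\begin{proof}[Proof of Theorem~\ref{A}]
As $d$ is regular, the centraliser of a Sylow $d$-torus is a $d$-split Levi subgroup with $I=\emptyset$ in Lemma~\ref{normal}. So $w\phi$ has a $\zeta$-eigenvector in $M$, and $\Gamma_0=\C_{\widehat W}(w\phi)$. Take $v$ and $\kappa$ from Proposition~\ref{twist}. Then $v\phi$ is a Sylow $d$-twist.

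The group $\cN=\C_{\widehat V}(v\phi)$ maps into $\Gamma_0$ with kernel $\cL=\C_H(v\phi)$. It maps onto $\Gamma_0$, because it contains the image of $\kappa$. Taking the preimage of $\C_W(w\phi)$ gives $\rho(\C_V(v\phi))=\C_W(w\phi)$.

By Proposition~\ref{twist} the assumptions of Section~\ref{s:ext} hold with $\Gamma=\Gamma_0$ and $X=M'$. As $\cL$ is abelian, Corollary~\ref{formula} extends each of its irreducible characters to its inertia group in $\cN$. Restricting these extensions to $\C_V(v\phi)$ shows that $v\phi$ is very good.
\end{proof}

\section{Application to finite reductive groups}\label{s:G}

Let $\bL$ be a $d$-split Levi subgroup, and take $I$, $v$ and $\kappa$ from Lemma~\ref{normal} and Proposition~\ref{twist}. By Lemma~\ref{normal}(2) we may replace $(\bL,F)$ by $(\bL_I,vF)$. Then $L=\bL_I^{vF}$ and $\N_A(\bL)=\widehat N/\langle vF\rangle$, where
\[
\widehat N=\N_\bA(\bL_I)\cap\C_\bA(vF).
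\]
By Proposition~\ref{twist}(2), the endomorphism $vF=v\phi F_p^m$ stabilises the pinning of $\bL_I$.

\begin{proof}[Proof of Theorem~\ref{B}]
Put $\Gamma=\Gamma_0\times\langle F_p\rangle$, with $F_p$ acting trivially on $E'$. Then
\[
\pi(\Gamma,M',x)=\pi(\Gamma_0,M',x)\times\langle F_p\rangle .
\]
Since $F_p$ centralises $\widehat V$, we can extend $\kappa$ to this group by $F_p\mapsto F_p$. Its image normalises $\bL_I$ and commutes with $vF$, so it lies in $\widehat N$.

The projection $\N_\bA(\bL_I)\to\Gamma_I\times\langle F_p\rangle$ maps $\widehat N$ into $\Gamma$ with kernel $L$. It maps $\widehat N$ onto $\Gamma$ because of $\kappa$. By Proposition~\ref{twist}(1), the group $\kappa(\pi_1(M',x))$ lies in $H\cap\Z(L)$. So Proposition~\ref{split} applies and gives
\begin{equation}\label{big}
R_d[L\rtimes\Gamma]\;\cong\;R_d[\widehat N].
\end{equation}
By Proposition~\ref{twist}(2), the group $\Gamma_0$ acts here by pinned automorphisms of $\bL_I$. Finally $N=\widehat N\cap\bG$ is the preimage of $\Gamma_0\cap W$. Hence $W_\bL=\Gamma_0\cap W$, and the theorem follows by restricting \eqref{big} to the part lying over this subgroup.
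\end{proof}

\begin{proof}[Proof of Corollary~\ref{C}]
Let $U$ be the group of $vF$-fixed points in the unipotent radical of $\bB\cap\bL_I$. For $u\in U$, let $t_\alpha(u)$, $\alpha\in I$, be its coordinates in the simple root subgroups. Since $vF$ permutes these coordinates and raises them to the power $q=p^m$, their sum lies in $\FF_q$. Put
\[
\psi(u)=\exp\Bigl(\frac{2\pi i}p\operatorname{Tr}_{\FF_q/\FF_p}\sum_{\alpha\in I}t_\alpha(u)\Bigr).
\]
This is a $\Gamma$-invariant regular character of $U$. The Gelfand--Graev character in question is $\Ind_U^L\psi$, and it is multiplicity free \cite[Theorem 8.1.3]{Ca}.

Let $\chi$ be one of its constituents. Extend $\psi$ to $U\rtimes\Gamma_\chi$, trivially on $\Gamma_\chi$, and induce to $L\rtimes\Gamma_\chi$. The resulting representation restricts to $\Ind_U^L\psi$ on $L$. Its $\chi$-isotypic part is stable under $L\rtimes\Gamma_\chi$, and so affords an extension of $\chi$. By \eqref{big}, the character $\chi$ extends to $\widehat N_\chi$.

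The central element $vF$ acts in this extension by a scalar $a$. Let $\deg\colon\widehat N\to\ZZ$ record the exponent of $F_p$, so that $\deg(vF)=m$, and choose $b\in\CC^\times$ with $b^m=a^{-1}$. Multiplying by the linear character $n\mapsto b^{\deg n}$ gives an extension of $\chi$ which is trivial on $vF$. This is an extension to the inertia group of $\chi$ in $\N_A(\bL)$.

If $\bL$ is a torus, then $U=1$, and every character of $L$ is a constituent of $\Ind_U^L\psi$.
\end{proof}

\begin{ex}
For $\bG^F=\mathrm{SL}_2(3)$, $d=1$ and $\bL=\bT$, the group $N$ is cyclic of order $4$, while $L\rtimes W_\bL$ is a Klein four group. Their group algebras are not isomorphic in characteristic $2$, nor over a field of characteristic $0$ in which $-1$ is not a square. So for $d=1$ both enlargements of $\ZZ$ in $R_1=\ZZ[\frac12,i]$ are needed.
\end{ex}

\section{Applications to the McKay conjecture and its refinements}\label{s:McKay}

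Let $d$ be regular and $I=\emptyset$. Then $L=\bT^{vF}$ is the centraliser of a Sylow $d$-torus, $N$ is its normaliser, and $W_\bL=\C_W(w\phi)$. For $\lambda\in\Irr(L)$ let $W_\lambda$ be its stabiliser in $W_\bL$. We restrict the characters $\Lambda(\lambda)$ and $\epsilon_\lambda$ of Corollary~\ref{formula} to $N_\lambda$ and $W_\lambda$ respectively, and put
\[
\chi_{\lambda,\eta}=\Ind_{N_\lambda}^N\bigl(\Lambda(\lambda)\eta\bigr)\qquad(\eta\in\Irr(W_\lambda)).
\]
The next theorem describes the local side of Navarro's refinement \cite{Na04} for all regular numbers at once.

\begin{thm}\label{D}
\begin{enumerate}
\item The map $(\lambda,\eta)\mapsto\chi_{\lambda,\eta}$ induces an $\N_A(\bL)$-equivariant bijection from the $W_\bL$-orbits of pairs $(\lambda,\eta)$ onto $\Irr(N)$.
\item Let $\sigma\in\operatorname{Gal}(\overline\QQ/\QQ)$ raise the roots of unity of order dividing $2e|N|$ to the $k$th power. Then
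\[
(\chi_{\lambda,\eta})^\sigma=\chi_{\lambda^k,\ \eta^\sigma\epsilon_\lambda^{(k-1)/2}}.
\]
\item Let $\ell\ne p$ be an odd prime such that $q$ has order $d$ modulo $\ell$. Then $\mathcal O[N]\cong\mathcal O[L\rtimes W_\bL]$, where $\mathcal O$ is the unramified quadratic extension of $\ZZ_\ell$. If $2e$ divides $\ell-1$, the same holds with $\mathcal O=\ZZ_\ell$. In that case corresponding characters of the two groups have the same degree, the same field of values over $\QQ_\ell$ and the same Schur index over $\QQ_\ell$.
\end{enumerate}
\end{thm}

\begin{proof}
(1) The bijection is given by the theorems of Clifford and Gallagher. It is equivariant because $\Lambda$ is $\widehat N$-equivariant, by Corollary~\ref{formula}.

(2) As $k$ is odd, $\lambda^k(h_K)=\lambda(h_K)$ for all $K$, and so $\Delta_{\lambda^k}=\Delta_\lambda$. Also $W_{\lambda^k}=W_\lambda$. For $g\in W_\lambda$, both $\Lambda(\lambda)$ and $\Lambda(\lambda^k)$ therefore take the same value $\xi$ on $\kappa(g,\gamma)$, and $\xi^2=\epsilon_\lambda(g)$. Thus $\xi$ is a $2e$th root of unity, and
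\[
\xi^\sigma=\xi^k=\xi\,\epsilon_\lambda(g)^{(k-1)/2}.
\]
Hence $\Lambda(\lambda)^\sigma=\Lambda(\lambda^k)\,\epsilon_\lambda^{(k-1)/2}$, which gives the claim.

(3) Both $2$ and $d$ divide $\ell-1$. So $e$ divides $\ell-1$, and $2e$ divides $\ell^2-1$. Hence $R_d$ embeds in $\mathcal O$, and it embeds in $\ZZ_\ell$ if $2e$ divides $\ell-1$. Now apply Theorem~\ref{B}. The three invariants of a character named in the statement depend only on the corresponding simple component of the group algebra over $\QQ_\ell$.
\end{proof}

\end{document}
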